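# An all-in-one robust estimator of the Gaussian mean beyond the rate $\varepsilon\sqrt{\log(1/\varepsilon)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $n$ Gaussian vectors with known covariance matrix of effective rank $r$, a fraction $\varepsilon$ of which is replaced by an adversary. Dalalyan and Minasyan estimate their mean in polynomial time at the rate $\sqrt{r/n}+\varepsilon\sqrt{\log(1/\varepsilon)}$, for known $\varepsilon<(5-\sqrt5)/10$. We construct a polynomial-time estimator that improves this result in three ways. First, the logarithmic factor is divided by $\log(n\varepsilon^2)/\log(r+\log(e/\varepsilon))$, until the minimax rate is reached. Second, the bound holds for every $\varepsilon<1/2$, and it is minimax optimal uniformly as $\varepsilon$ approaches $1/2$, for all sample sizes and dimensions. Third, the estimator does not use $\varepsilon$. The bound remains dimension-free and holds in expectation, and the estimator remains equivariant and asymptotically efficient. The main tool is a semidefinite program that reweights polynomial features of the data. Finally, we show that the only term of our bound absent from the minimax rate is necessary, up to a constant, for statistical query algorithms.

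## 1. Introduction

Estimating a Gaussian mean from contaminated data is a basic problem of robust statistics, in which statistical and computational requirements conflict. Suppose that the covariance matrix has operator norm one and trace $r$, and that a small fraction $\varepsilon$ of the $n$ observations is modified by an adversary. The minimax rate is then $\sqrt{r/n}+\varepsilon$. The best known bound for an estimator computable in polynomial time is
$$
\sqrt{r/n}+\varepsilon\sqrt{\log(1/\varepsilon)}. \tag{1}
$$
Dalalyan and Minasyan (2022, Theorem 1) proved it in expectation for their iteratively reweighted mean, assuming that $\varepsilon$ is known and smaller than $(5-\sqrt5)/10\approx0.28$.

The logarithmic factor in (1) is usually regarded as the price of tractability. We show that this price decreases as the sample grows, and we determine how. Set
$$
\ell=\log(e/\varepsilon),\qquad \kappa(x)=1\vee\frac{\log(n\varepsilon^2)}{\log(x+\ell)}\quad(x\ge1).
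$$
For every $\varepsilon\in[1/n,1/2)$, the risk of our estimator is at most $\sqrt{r/n}+C\,B(r)$, where $C$ is a universal constant and
$$
B(x)=\sqrt{\frac{x}{n(1-2\varepsilon)\ell}}+\varepsilon\sqrt{\log\frac{e}{1-2\varepsilon}}+\frac{\varepsilon\sqrt{\ell}}{\kappa(x)}. \tag{2}
$$

The comparison with earlier work is in Section 4. In summary, a single estimator has the following properties:

- its running time is a fixed polynomial in the sample size and the dimension, and it does not use $\varepsilon$;
- it is equivariant under similarity transformations;
- it is minimax rate optimal for all $\varepsilon\in[1/10,1/2)$, with a constant that does not deteriorate near $1/2$;
- for $\varepsilon\le1/10$ and $1\le k\le\sqrt\ell$, its risk is $O(\varepsilon\sqrt\ell/k)$ as soon as $n\varepsilon^2\ge(r+\ell)^k$;
- it is asymptotically efficient when $\varepsilon$ tends to zero fast enough.

We also prove that statistical query algorithms cannot improve the last term of (2).

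Section 2 describes the model. Section 3 defines the estimator and presents its properties, and Section 4 discusses related results. Section 5 states the building blocks of the analysis and the main theorem. Section 6 contains the computational lower bound. The proofs are in Section 7 and in the appendix.

We write $\|\cdot\|$ for the Euclidean norm, $v^{\otimes2}=vv^\top$, and $\|V\|_{\mathbb L_2}=(\mathbf E\|V\|^2)^{1/2}$. The probability simplex of $\mathbb R^n$ is $\boldsymbol\Delta^{n-1}$. The effective rank of $\Sigma\neq0$ is $r=\operatorname{Tr}(\Sigma)/\|\Sigma\|_{\rm op}$. For a nonzero $w\in[0,1]^n$, we set
$$
\bar X_w=\frac{\sum_iw_iX_i}{\sum_iw_i},\qquad S_w=\sum_iw_i(X_i-\bar X_w)^{\otimes2},\qquad\lambda(w)=\lambda_{\max}(S_w).
$$
The function $h(x)=x\log(e/x)$, with $h(0)=0$, is increasing and subadditive on $[0,1]$. The letters $C$ and $c$ denote positive universal constants whose values may change.

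## 2. Benchmarks for a robust estimator

We use the model of Dalalyan and Minasyan (2022). Throughout, $n\ge3$ and $\Sigma$ is known.

**Definition 1.** The law of $X_1,\dots,X_n\in\mathbb R^p$ belongs to $\mathrm{GAC}(\mu^*,\Sigma,\varepsilon)$ if there are independent $Y_1,\dots,Y_n\sim\mathcal N_p(\mu^*,\Sigma)$ such that $X_i\ne Y_i$ for at most $n\varepsilon$ indices.

The modified indices and values may depend arbitrarily on the $Y_i$. We denote by $\bar Y$ the average of the $Y_i$. The worst-case risk of an estimator is
$$
R_{\max}(\hat\mu,\Sigma,\varepsilon)=\sup_{\mu^*}\ \sup_{\mathrm{GAC}(\mu^*,\Sigma,\varepsilon)}\|\hat\mu-\mu^*\|_{\mathbb L_2}.
$$
If $n\varepsilon$ is an integer and $\varepsilon<1/2$, every estimator satisfies
$$
R_{\max}(\hat\mu,\Sigma,\varepsilon)\ge c\,\|\Sigma\|_{\rm op}^{1/2}\Big(\sqrt{\frac{r}{n(1-2\varepsilon)}}+\varepsilon\sqrt{\log\frac e{1-2\varepsilon}}\Big). \tag{3}
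$$
For isotropic $\Sigma$, this is due to Peng and Neykov (2026). The appendix gives a short proof for general $\Sigma$.

**Definition 2.** An estimator is *minimax rate optimal* on a range of parameters if its risk on this range is at most a universal constant times the right-hand side of (3). It is *asymptotically efficient* along a sequence of problems if its risk is at most $(1+o(1))\sqrt{\operatorname{Tr}(\Sigma)/n}$. Its *breakdown point* is the supremum of the $\varepsilon\le1/2$ for which its risk is finite.

As in Dalalyan and Minasyan (2022), we count an eigendecomposition, or the solution of a semidefinite program of polynomial size, as a polynomial-time operation. We do not track rounding errors.

## 3. Polynomial reweighting approach

We first treat data in $\mathbb R^d$ with identity covariance matrix. Let $Z\sim\mathcal N_d(0,I)$ be independent of the data, and let $\mathcal P_k$ be the space of polynomials of degree at most $k$ on $\mathbb R^d$.

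Given a pilot estimator $\tilde\mu$ and $t\in(0,1)$, let $F(t,k)$ be the set of all $\theta\in\mathbb R^d$ for which there is a $w\in[0,1/n]^n$ with $\sum_iw_i\ge1-t$ and
$$
\sum_{i=1}^nw_i\,f(X_i-\tilde\mu)^2\le\mathbf E_Z\big[(1+t+\theta^\top Z)f(Z)^2\big]\qquad\text{for all }f\in\mathcal P_k. \tag{4}
$$
The factor $1+\theta^\top Z$ is the linearized density of $\mathcal N_d(\theta,I)$ with respect to $\mathcal N_d(0,I)$. Thus (4) asks that a Gaussian distribution centered at $\tilde\mu+\theta$ approximately dominate the reweighted data on squares of polynomials. The set $F(t,k)$ is closed and convex.

**Algorithm 1 (identity covariance).**

*Step 1: initial estimator.* Start from $w=(1,\dots,1)$ and an empty list. While $w\neq0$, do the following.

1. Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of $S_w$, with orthonormal eigenvectors $u_j$. Set $\lambda_8=0$ if $d<8$. Let $\Pi=\sum_{j:\lambda_j>\lambda_8}u_j^{\otimes2}$.
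2. Add the $n$ points $\bar X_w+\Pi(X_i-\bar X_w)$ to the list. If $\lambda_8=0$, leave the loop.
3. Set $Q=\sum_{j:\lambda_j\ge\lambda_8}\lambda_j^{-1}u_j^{\otimes2}$ and $\tau_i=(X_i-\bar X_w)^\top Q(X_i-\bar X_w)$. Replace each $w_i$ by $w_i(1-\tau_i/\max_{j:w_j>0}\tau_j)$.

Let $\mathcal U$ be the set of normalized differences of distinct points of the list. Define $\mu^0$ as the first point $z$ of the list minimizing
$$
D(z)=\max_{u\in\mathcal U}\big|\operatorname{Med}_i\,u^\top(X_i-z)\big|.
$$
For even $n$, the median is the midpoint of the two central values. An empty maximum is zero.

*Step 2: pilot estimator.* For each $s\in[0,1/10]$ such that $ns$ is an integer, let $\mathcal W(s)=\{w\in\boldsymbol\Delta^{n-1}:\max_iw_i\le1/(n-ns)\}$. Starting from $\mu^0$, compute for $l=1,\dots,n$
$$
w^l\in\arg\min_{w\in\mathcal W(s)}\lambda_{\max}\Big(\sum_iw_i(X_i-\mu^{l-1})^{\otimes2}\Big),\qquad\mu^l=\bar X_{w^l},
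$$
taking the minimizer of smallest norm. Write $w(s)=w^n$, and let $\hat s$ be the smallest minimizer of
$$
\Gamma(s)=h(s)+\Big(\frac{\sqrt{\lambda(w(s))}}{1+\sqrt{d/n}}-1\Big)_+.
$$
Set $\tilde\mu=\bar X_{w(\hat s)}$ if $\Gamma(\hat s)\le1$, and $\tilde\mu=\mu^0$ otherwise.

*Step 3: polynomial reweighting.* Let $t_j=e^{-j}$. Let $L$ be the largest integer $j\ge1$ with $nt_j^2\ge(7d+7j)^8$, or $L=0$ if there is none. For $1\le j\le L$, let $k_j$ be the largest odd integer such that
$$
k_j\le\sqrt j\qquad\text{and}\qquad(7d+7j)^{8k_j}\le nt_j^2. \tag{5}
$$
Let $F_0$ be the closed unit ball and $F_j=F(t_j,k_j)$. Find the largest $j\le L$ for which $F_0\cap\dots\cap F_j\ne\varnothing$. Let $\hat\theta$ be the point of smallest norm in this intersection. Return $\tilde\mu+\hat\theta$.

A general covariance matrix is handled by grouping its eigenvalues.

**Definition 3.** For $m\ge0$, let $V_m$ be the span of the eigenvectors of $\Sigma/\|\Sigma\|_{\rm op}$ with eigenvalues in $(4^{-m-1},4^{-m}]$. For each nonzero $V_m$, project the data on $V_m$, multiply by $\Sigma^{-1/2}$, run Algorithm 1 in $V_m$, and multiply the output by $\Sigma^{1/2}$. On $\ker\Sigma$, take the most frequent value of the projected data, the first one in case of a tie. The *polynomially reweighted estimator* $\hat\mu^{\rm PR}$ is the sum of these components.

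We now list its properties. Facts 3–5 are consequences of the bound
$$
R_{\max}(\hat\mu^{\rm PR},\Sigma,\varepsilon)\le\|\Sigma\|_{\rm op}^{1/2}\big(\sqrt{r/n}+C\,B(r)\big),\qquad1/n\le\varepsilon<1/2, \tag{6}
$$
which is established in Theorem 1. When $\varepsilon<1/n$, there are no outliers. In that case, (6) at $\varepsilon=1/n$ bounds the risk by $\sqrt{\operatorname{Tr}(\Sigma)/n}\,(1+C/\sqrt{\log n})$.

> **Fact 1.** The estimator $\hat\mu^{\rm PR}$ is computable in time polynomial in $n$ and $p$, without knowledge of $\varepsilon$.

Each update in Step 1 sets at least one more weight to zero, so the list has at most $n^2$ points. Step 2 solves $O(n^2)$ semidefinite programs. For Step 3, let $\phi$ be the vector of orthonormal Hermite polynomials of degree at most $k$. Condition (4) is the linear matrix inequality
$$
\sum_iw_i\,\phi(X_i-\tilde\mu)^{\otimes2}\preceq(1+t)I+\sum_{l=1}^d\theta_l\,\mathbf E\big[Z_l\,\phi(Z)^{\otimes2}\big].
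$$
The expectations are given by the three-term recurrence of Hermite polynomials. By (5), the order of these matrices is $\binom{d+k}k\le(d+1)^k\le n^{1/8}$. Finally, $L\le\log n$ and there are at most $p$ blocks.

> **Fact 2.** The estimator $\hat\mu^{\rm PR}$ is equivariant under translations, uniform scalings and orthogonal transformations.

Here $\Sigma$ is transformed along with the data. Such a transformation acts as an isometry on each whitened block. Steps 1 and 2 commute with isometries, including their tie-breaking rules. So does Step 3, because $\mathcal P_k$ and the law of $Z$ are orthogonally invariant.

> **Fact 3.** The breakdown point of $\hat\mu^{\rm PR}$ is $1/2$. The estimator is minimax rate optimal on the range $1/10\le\varepsilon<1/2$, for all $n$, $p$ and $\Sigma$.

On this range $\ell$ is bounded, so (6) matches (3).

> **Fact 4.** Let $\varepsilon\le1/10$ and $1\le k\le\sqrt\ell$. If $n\varepsilon^2\ge(r+\ell)^k$, the risk of $\hat\mu^{\rm PR}$ is at most $C\|\Sigma\|_{\rm op}^{1/2}\varepsilon\sqrt\ell/k$. In particular, the estimator is minimax rate optimal when $n\varepsilon^2\ge(r+\ell)^{\sqrt\ell}$.

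Indeed, the assumption gives $\kappa(r)\ge k$ and $\sqrt{r/n}\le\varepsilon$.

Here is the idea behind the factor $1/k$. Up to negligible tails, a projection of the inliers lies in an interval of length of order $\sqrt\ell$. Deleting a fraction $\varepsilon$ of these points changes the average of a bounded function by $O(\varepsilon)$. A linear function bounded on the interval has slope $O(1/\sqrt\ell)$, so it only detects shifts of order $\varepsilon\sqrt\ell$. A Chebyshev polynomial of odd degree $k$ obeys the same bound and is $k$ times steeper at the origin. Constraint (4) covers these polynomials in all directions at once.

> **Fact 5.** If $n\to\infty$, $\varepsilon\to0$ and $\varepsilon^2\log(1/\varepsilon)=o(r/n)$, then $\hat\mu^{\rm PR}$ is asymptotically efficient.

In this regime each term of $B(r)$ is $o(\sqrt{r/n})$.

## 4. Relation to earlier work and discussion

**Minimax rates.** Chen, Gao and Ren (2018) obtained the rate $\sqrt{p/n}+\varepsilon$, and Minasyan and Zhivotovskiy (2023) its dimension-free version. Peng and Neykov (2026) found the minimax rate for all $\varepsilon<1/2$ in the isotropic case, also allowing star-shaped constraints. None of these estimators is known to be computable in polynomial time.

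**Tractable estimators.** This line of work began with Diakonikolas et al. (2016) and Lai, Rao and Vempala (2016). Bound (6) implies (1) on the range considered by Dalalyan and Minasyan (2022). Those authors also give a version that adapts to $\varepsilon$. It takes a confidence level as input, and its bound does not yield asymptotic efficiency.

Bateni, Minasyan and Dalalyan (2022) allow $\varepsilon\le\varepsilon^*<1/2$, at the cost of multiplying (1) by $\sqrt{\log p}/(1-2\varepsilon^*)$. Oliveira, Rico and Thompson (2026) treat general moment assumptions for $\varepsilon<1/3$; for Gaussian data, their rate is (1).

Near $\varepsilon=1/2$, Zhu, Jiao and Steinhardt (2022) obtain a contamination error of order $(1-2\varepsilon)^{-1}$. Chen, Sridharan and Steurer (2024) reduce it to $(1-2\varepsilon)^{-1/2}$ in polynomial time. They also reach the Gaussian rate $\sqrt q$, where $q=\log(1/(1-2\varepsilon))$, but with $p^{O(q)}$ observations and time $n^{O(q)}$. Fact 3 gives the minimax rate in polynomial time at every sample size.

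**The logarithmic factor.** The closest work is Diakonikolas, Kane and Stewart (2017), who had the idea of using moments of order $\sqrt\ell$ to remove this factor. For identity covariance, they achieve error $O(\varepsilon)$ with sample size and time $O_\varepsilon(p^{O(\sqrt\ell)})$. Their method estimates moment tensors and then searches exhaustively in a subspace. They also show that efficient statistical query algorithms need precision $p^{-\Omega(\ell^{1/4})}$ to reach this error.

Program (4) needs no exhaustive search, and it gives the whole tradeoff between (1) and the minimax rate. Theorem 2 raises the exponent $\ell^{1/4}$ of their lower bound to $\ell^{1/2}$, and it matches the last term of (2) along the whole tradeoff. Their hardness result is consistent with (6), because $\kappa(p)$ is bounded when $n$ is polynomial in $p$.

If the adversary can only add points, error $O(\varepsilon)$ is achievable in polynomial time (Diakonikolas et al., 2018). Tradeoffs in a missing-data model are studied by Diakonikolas, Kane and Pittas (2026) and by Verchand et al. (2026).

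**Borrowed ingredients.**

- The list in Step 1 is a variant of the SIFT algorithm of Diakonikolas et al. (2021). Selecting from a list by projected medians is a standard device.
- The recursion in Step 2 is that of Dalalyan and Minasyan (2022), and Lemma 1 is a version of their Proposition 1.
- The intersection rule in Step 3 follows Lepski (1992).
- Moment constraints on reweighted data are central to the sum-of-squares approach (Hopkins and Li, 2018; Kothari, Steinhardt and Steurer, 2018). Like Kothari, Manohar and Zhang (2022), we use properties of the clean sample that the program does not certify. Diakonikolas, Gao, Kane and Luo (2026) use weighted moment matching for adaptive confidence sets.
- Theorem 2 uses the hidden-direction construction of Diakonikolas, Kane and Stewart (2017) and the correlation argument of Feldman et al. (2017).

To our knowledge, the new ingredients are the linearized program (4) and its sharp analysis, the criterion $\Gamma$ that preserves efficiency under adaptation, and the sharp moment-matching result of Proposition 4.

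**Limitations.** Our constants are not optimized, and we make no claim about practical performance. The gain $\kappa(r)$ is unbounded only when $n\varepsilon^2$ is superpolynomial in $r+\ell$; Theorem 2 indicates that this is unavoidable. The proofs use the knowledge of $\Sigma$. Gaussianity is essential, since (1) is optimal over sub-Gaussian distributions (Lugosi and Mendelson, 2021).

## 5. Formal statement of the building blocks

Propositions 1–3 concern Algorithm 1, with data in $\mathrm{GAC}(\mu^*,I_d,\varepsilon)$. We assume that $\varepsilon<1/2$ and that $n\varepsilon$ is a positive integer, so that $\ell\le\log(en)$. We fix a set $\mathcal I$ of exactly $n(1-\varepsilon)$ indices on which $X_i=Y_i$. We write $\xi_i=Y_i-\mu^*$ and $\bar\xi=\bar Y-\mu^*$.

Let $U$ be the smallest number in $[1,\infty)$ such that $a=(\sqrt d+U)/\sqrt n$ satisfies
$$
\|\bar\xi\|\le a,\qquad1-a\le\Big(\frac1n\sum_{i=1}^n(v^\top\xi_i)^2\Big)^{1/2}\le1+a, \tag{7}
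$$
$$
\Big(\frac1n\sum_{i\in J}(v^\top\xi_i)^2\Big)^{1/2}\le a+3\sqrt{h(|J|/n)} \tag{8}
$$
for all unit vectors $v$ and all $J\subset\{1,\dots,n\}$. The first building block controls the pilot estimator.

**Proposition 1.** *We have $\mathbf P(U>u)\le4e^{-u^2/2}$ for $u\ge1$, and*
$$
\|\tilde\mu-\bar Y\|\le C\Big(\frac a{\sqrt{1-2\varepsilon}}+\sqrt{\log\frac e{1-2\varepsilon}}\Big). \tag{9}
$$
*If $\varepsilon\le1/10$, then*
$$
\|\tilde\mu-\bar Y\|^2\le C\Big(\varepsilon^2\ell+\frac{U^4d}{n\ell}\Big). \tag{10}
$$

The second building block is deterministic, and it is the source of the improved rate. Set $\Delta=\mu^*-\tilde\mu$ and $\theta^*=\bar Y-\tilde\mu=\Delta+\bar\xi$. With $\phi$ as in Fact 1, define
$$
\eta_k=\Big\|\frac1n\sum_i\phi(\xi_i)^{\otimes2}-I\Big\|_{\rm op},\qquad\zeta=\sup_H\Big|\frac1n\sum_i\mathbf 1(\xi_i\in H)-\mathbf P(Z\in H)\Big|,
$$
where $H$ ranges over half-spaces.

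**Proposition 2.** *Let $j\ge1$ and $t=e^{-j}\ge\varepsilon$, and let $k\le\sqrt j$ be an odd positive integer. Assume that*
$$
\max\big\{\eta_k,\ k\zeta,\ k\|\bar\xi\|,\ k\|\Delta\|^2\big\}\le t/10. \tag{11}
$$
*Then $\theta^*\in F_0\cap F(t,k)$, and every $\theta\in F(t,k)$ satisfies $\|\theta-\theta^*\|\le Ct\sqrt j/k$.*

The third block shows that (11) is likely to hold. Let $\mathcal E_j$ be the event (11) with $(t,k)=(t_j,k_j)$, and let $N_j=t_j\sqrt n$.

**Proposition 3.** *There is a universal $\varepsilon_0\in(0,1/10]$ with the following property. If $\varepsilon\le\varepsilon_0$, $1\le j\le L$ and $t_j\ge\varepsilon$, then $\mathbf P(\mathcal E_j^c)\le CN_j^{-3}$.*

These propositions lead to the main result.

**Theorem 1.** *There is a universal constant $C$ such that the following holds. For all $n\ge3$, $p\ge1$, $\Sigma\ne0$ and $\varepsilon\in[1/n,1/2)$, and for every distribution in $\mathrm{GAC}(\mu^*,\Sigma,\varepsilon)$,*
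$$
\|\hat\mu^{\rm PR}-\mu^*\|_{\mathbb L_2}\le\sqrt{\frac{\operatorname{Tr}(\Sigma)}n}+C\|\Sigma\|_{\rm op}^{1/2}\Bigg(\sqrt{\frac r{n(1-2\varepsilon)\ell}}+\varepsilon\sqrt{\log\frac e{1-2\varepsilon}}+\frac{\varepsilon\sqrt\ell}{1\vee\frac{\log(n\varepsilon^2)}{\log(r+\ell)}}\Bigg),
$$
*where $\ell=\log(e/\varepsilon)$ and $r$ is the effective rank of $\Sigma$.*

## 6. A matching lower bound for statistical query algorithms

Apart from its last term, the bound of Theorem 1 is at most a constant times the minimax lower bound (3). We now show that the last term is necessary for a broad class of algorithms.

A statistical query algorithm with sample parameter $n$ accesses a distribution $P$ through adaptively chosen functions $q:\mathbb R^p\to[0,1]$. For each of them, an oracle returns a number within
$$
\max\big\{1/n,\ \sqrt{Pq\,(1-Pq)/n}\big\}
$$
of $Pq=\int q\,dP$. This is the oracle $\mathrm{VSTAT}(n)$ of Feldman et al. (2017), which models the accuracy of an average of $n$ observations.

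We take $P$ within total variation distance $\varepsilon/2$ of $\mathcal N_p(\mu^*,I)$. An $n$-sample from such a $P$ can be coupled with a Gaussian sample so that they differ in at most $n\varepsilon$ points, except with probability $e^{-n\varepsilon/6}$.

**Theorem 2.** *There are universal constants $c,\varepsilon_1>0$ such that the following holds for $\varepsilon\le\varepsilon_1$ and $p\ge(8\ell)^8$. Consider a possibly randomized algorithm making at most $e^{\sqrt p/8}$ queries to $\mathrm{VSTAT}(n)$. There are a vector $\mu^*$, a distribution $P$ with $\mathrm{TV}(P,\mathcal N_p(\mu^*,I))\le\varepsilon/2$, and a valid oracle for $P$, for which the output satisfies*
$$
\|\hat\mu-\mu^*\|_{\mathbb L_2}\ge c\,\frac{\varepsilon\sqrt\ell}{\kappa(p)}.
$$

This result is unconditional, but it does not cover all polynomial-time algorithms. It rests on the following one-dimensional construction. We denote by $\varphi$ the standard Gaussian density and by $\mathrm{He}_j$ the monic Hermite polynomials.

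**Proposition 4.** *There is a universal $c\in(0,1]$ such that the following holds for $\varepsilon$ below a universal constant. Let $1\le m\le\sqrt\ell/2$ be an integer, and set $\delta=c\,\varepsilon\sqrt\ell/m$. There is a probability density $A\le2\varphi(\cdot-\delta)$ with $\mathrm{TV}(A,\mathcal N(\delta,1))\le\varepsilon/2$ whose coefficients $\alpha_j=\int A\,\mathrm{He}_j/\sqrt{j!}$ satisfy*
$$
\alpha_1=\dots=\alpha_m=0,\qquad\alpha_j^2\le\varepsilon^2(4\ell)^j\quad(j>m).
$$

## 7. Postponed proofs

We use the following classical results.

- **(T1)** For an $m\times d$ standard Gaussian matrix $G$, each of the bounds $\sup_{\|v\|=1}\|Gv\|\le\sqrt m+\sqrt d+u$ and $\inf_{\|v\|=1}\|Gv\|\ge\sqrt m-\sqrt d-u$ fails with probability at most $e^{-u^2/2}$ (Vershynin, 2012, Section 5.3.1). The same holds for $\|Z\|\le\sqrt d+u$.
- **(T2)** For $f\in\mathcal P_k$, Gaussian hypercontractivity gives $(\mathbf Ef(Z)^8)^{1/4}\le7^k\,\mathbf Ef(Z)^2$ (Janson, 1997, Chapter 5).
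- **(T3)** We have $\mathbf E\zeta\le C\sqrt{d/n}$ by the Vapnik–Chervonenkis bound (Vershynin, 2018, Section 8.3). The bounded differences inequality then gives $\mathbf E\zeta^4\le Cd^2/n^2$.
- **(T4)** Let $P$ be a polynomial of degree at most $m$ with $|P|\le1$ on $[-1,1]$. Then $|P'(x)|\le m/\sqrt{1-x^2}$ for $|x|<1$, and $|P(x)|\le(2|x|)^m$ for $|x|\ge1$. These are the inequalities of Bernstein and Chebyshev (Borwein and Erdélyi, 1995, Section 5.1).

### 7.1. Tails of $U$ and error of the initial estimator

By (T1), the inequalities (7) with $u$ in place of $U$ fail with probability at most $3e^{-u^2/2}$. For (8), apply (T1) to each set of size $m$ with deviation $u+2\sqrt{m\log(en/m)}$. Since $\binom nm\le(en/m)^m$, the total failure probability is at most $\sum_{m\ge1}e^{-m}e^{-u^2/2}\le e^{-u^2/2}$. This proves the tail bound in Proposition 1.

We next prove that
$$
\|\mu^0-\bar Y\|\le C\Big(\frac a{\sqrt{1-2\varepsilon}}+\sqrt{\log\frac e{1-2\varepsilon}}\Big). \tag{12}
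$$

*The list contains a good point.* Let $\sigma^2=n(1+a)^2$. In a given round of Step 1, let $w'$ be the restriction of $w$ to $\mathcal I$. Set $W=\sum_iw_i'$ and, when $W>0$, $y=\bar X_{w'}-\bar X_w$. By (7) and Jensen's inequality,
$$
S_{w'}\preceq\sigma^2I,\qquad W\|\bar X_{w'}-\mu^*\|^2\le\sigma^2,\qquad Wy^{\otimes2}\preceq S_w. \tag{13}
$$
Suppose that $\lambda_8\ge8\sigma^2$, and let $q\ge8$ be the rank of $Q$. Then $\sum_iw_i\tau_i=\operatorname{Tr}(QS_w)=q$. Since $Q^{1/2}S_wQ^{1/2}\preceq I$, we also have
$$
\sum_{i\in\mathcal I}w_i\tau_i=\operatorname{Tr}(QS_{w'})+Wy^\top Qy\le q/8+1\le q/4.
$$
So in such a round, at most a quarter of the removed weight belongs to $\mathcal I$. The total removed weight is at most $n$. Hence $W\ge n/2-n/4=n/4$ as long as all earlier rounds were of this kind.

The loop ends within $n$ rounds, so there is a first round with $\lambda_8<8\sigma^2$, and $W\ge n/4$ in that round. Its candidates $z_i$ satisfy
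$$
z_i-\bar X_{w'}=\Pi(X_i-\bar X_{w'})-(I-\Pi)y.
$$
The rank of $\Pi$ is at most $7$, so (13) gives
$$
\frac1W\sum_iw_i'\|z_i-\bar X_{w'}\|^2\le\frac{7\sigma^2+\lambda_8}W\le60(1+a)^2.
$$
Also $\|\bar X_{w'}-\mu^*\|\le2(1+a)$. Therefore some point $z^*$ of the list has $\|z^*-\mu^*\|\le10(1+a)$.

*The selected point is good.* Let $v$ be a unit vector, and suppose that $M=\operatorname{Med}_iv^\top(X_i-\mu^*)>0$. The set $J=\{i\in\mathcal I:v^\top\xi_i\ge M\}$ has at least $n(1-2\varepsilon)/2$ elements. By (8),
$$
M\le M^*:=a\sqrt{\frac2{1-2\varepsilon}}+3\sqrt{\log\frac{2e}{1-2\varepsilon}}.
$$
Applying this to $\pm v$ gives $D(z^*)\le M^*+10(1+a)$. Using the direction of $\mu^0-z^*$, we obtain
$$
\|\mu^0-z^*\|\le D(\mu^0)+D(z^*)\le2D(z^*).
$$
Together with $\|\bar\xi\|\le a$, this proves (12).

### 7.2. Proof of Proposition 1

**Lemma 1.** *Let $s\le1/10$ be such that $ns$ is an integer. Set $\beta=s+\varepsilon$ and $R=a+a^2+h(\beta)$. Every $w\in\mathcal W(s)$ satisfies*
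$$
\|\bar X_w-\bar Y\|\le\Big(\frac{\varepsilon}{1-\beta}(\lambda(w)-1)_+\Big)^{1/2}+C\sqrt{\beta R}.
$$

*Proof.* Note that $\beta\le0.6$. Let $o=\sum_{i\notin\mathcal I}w_i\le\varepsilon/(1-s)$ and $w_i'=w_i\mathbf 1(i\in\mathcal I)/(1-o)$. Then $w'_i\le1/(n-n\beta)$. We can thus write $w_i'=(1-u_i)/(n-n\beta)$, where $u\in[0,1]^n$ and $\sum_iu_i=n\beta$.

Such a $u$ is a convex combination of indicators of sets of size $n\beta$. So (8) gives, for every unit vector $v$,
$$
\frac1n\sum_iu_i(v^\top\xi_i)^2\le CR.
$$
We have $(1-\beta)(\bar X_{w'}-\bar Y)=\beta\bar\xi-\frac1n\sum_iu_i\xi_i$. The Cauchy–Schwarz inequality then yields $\|\bar X_{w'}-\bar Y\|\le C\sqrt{\beta R}$. By (7), it follows that
$$
v^\top S_{w'}v\ge\frac1n\sum_i(1-u_i)(v^\top\xi_i)^2-\|\bar X_{w'}-\mu^*\|^2\ge1-CR.
$$
If $o=0$, then $w=w'$ and the lemma is proved. Otherwise, decompose the variance in the direction of $\bar X_w-\bar X_{w'}$ between $\mathcal I$ and its complement. This gives
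$$
\lambda(w)\ge(1-o)(1-CR)+\frac{1-o}o\|\bar X_w-\bar X_{w'}\|^2.
$$
The lemma follows because $o/(1-o)\le\varepsilon/(1-\beta)$ and $o\le CR$. ∎

Suppose that $\Gamma(\hat s)\le1$. Then $\sqrt{\lambda(w(\hat s))}\le(1+a)(1+\Gamma(\hat s))$ and $h(\hat s)\le\Gamma(\hat s)$. With $\beta=\hat s+\varepsilon$, Lemma 1 gives
$$
\|\tilde\mu-\bar Y\|^2\le C\beta\big(a+a^2+\Gamma(\hat s)+h(\varepsilon)\big). \tag{14}
$$
This is at most $C(1+a)^2$. If instead $\Gamma(\hat s)>1$, then (12) applies. This proves (9).

Assume now that $\varepsilon\le1/10$. Consider the recursion of Step 2 with $s=\varepsilon$, and let $e_l=\|\mu^l-\bar Y\|$. The uniform weights on $\mathcal I$ are feasible, so
$$
\lambda(w^l)\le\frac1{n(1-\varepsilon)}\lambda_{\max}\Big(\sum_{i=1}^n(Y_i-\mu^{l-1})^{\otimes2}\Big)\le\frac{(1+a)^2+e_{l-1}^2}{1-\varepsilon}.
$$
Since $\varepsilon/((1-\varepsilon)(1-2\varepsilon))\le1/4$, Lemma 1 yields $e_l\le e_{l-1}/2+C\sqrt\varepsilon(1+a)$. By (12), $e_0\le C(1+a)$. As $\varepsilon\ge1/n$, we get $e_{n-1}\le C\sqrt\varepsilon(1+a)$, and hence $\sqrt{\lambda(w^n)}\le(1+a)(1+C\varepsilon)$.

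Put $b=U/\sqrt n$, so that $1/\sqrt n\le b\le a$ and $1+a\le(1+b)(1+\sqrt{d/n})$. We have shown that
$$
\Gamma(\hat s)\le\Gamma(\varepsilon)\le C\big(b+h(\varepsilon)\big). \tag{15}
$$
Since $a\le2U\sqrt{d/n}$, inequality (10) will follow from
$$
\|\tilde\mu-\bar Y\|^2\le C\big(\varepsilon^2\ell+U^2a^2/\ell\big). \tag{16}
$$
We use the elementary bound
$$
y\le x\max\{1,\,4h(y)^2/h(x)^2\},\qquad x,y\in(0,1]. \tag{17}
$$
It holds because, for $z=y/x>1$, we have $h(y)/h(x)\ge z/(1+\log z)\ge\sqrt z/2$. There are three cases.

*Case 1: $\Gamma(\hat s)\le1$ and $b\le h(\varepsilon)$.* By (15), $h(\beta)\le Ch(\varepsilon)$, so $\beta\le C\varepsilon$ by (17). The right-hand side of (14) is at most $C\varepsilon(a+a^2+\varepsilon\ell)$. Now (16) follows from $\varepsilon a\le\varepsilon^2\ell+a^2/\ell$ and $\varepsilon\ell\le1$.

*Case 2: $\Gamma(\hat s)\le1$ and $b>h(\varepsilon)$.* Here $h(\beta)\le CU/\sqrt n$. The number $x=1/(\ell\sqrt n)$ satisfies $h(x)\ge1/(2\sqrt n)$, because $\ell\le\log(en)$. So (17) gives $\beta\le CU^2/(\ell\sqrt n)$. The right-hand side of (14) is at most $CU^2(a+a^2)/(\ell\sqrt n)\le CU^2a^2/\ell$.

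*Case 3: $\Gamma(\hat s)>1$.* By (12), $\|\tilde\mu-\bar Y\|^2\le C(1+a^2)$. By (15), either $\varepsilon\ge c$ or $b\ge c$. If $\varepsilon\ge c$, then $\ell\le C$ and $\varepsilon^2\ell\ge c$. If $b\ge c$, then $a\ge c$ and $U^2\ge cn\ge c\ell$. Either way, (16) holds. ∎

### 7.3. Two lemmas on polynomials

In this subsection and the next, expectations are taken over $Z$ only, and $\|f\|_\gamma^2=\mathbf Ef(Z)^2$.

**Lemma 2.** *Let $f\in\mathcal P_k$, $u\in\mathbb R^d$ and $x=\sqrt k\|u\|$. Then $|\mathbf E[u^\top Z\,f(Z)^2]|\le2x\|f\|_\gamma^2$. If $x\le1$, then*
$$
\big|\mathbf Ef(Z+u)^2-\mathbf E[(1+u^\top Z)f(Z)^2]\big|\le5x^2\|f\|_\gamma^2.
$$

*Proof.* Rotate $u$ to the first axis and use $\mathrm{He}_j'=j\,\mathrm{He}_{j-1}$. This shows that the derivative $\partial_u$ has operator norm at most $x$ on $(\mathcal P_k,\|\cdot\|_\gamma)$. Gaussian integration by parts gives $\mathbf E[u^\top Zf(Z)^2]=2\langle f,\partial_uf\rangle_\gamma$, which proves the first claim.

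For the second claim, expand the squared norm of $f(\cdot+u)=\sum_i\partial_u^if/i!$. The terms of total order at most one sum to $\mathbf E[(1+u^\top Z)f(Z)^2]$. The remaining terms are bounded in total by $(e^{2x}-1-2x)\|f\|_\gamma^2\le5x^2\|f\|_\gamma^2$. ∎

**Lemma 3.** *Let $j\ge1$ and $T=10\sqrt j$, and let $k\le\sqrt j$ be odd. There is an odd polynomial $g$ of degree $k$ such that, with $\psi=(1+g)^2\mathbf 1_{[-T,T]}$:*

1. *$0\le\psi\le4$, and the total variation of $\psi$ is at most $12k$;*
2. *$\mathbf E(1+g(Z_1))^2\le C$, and $\mathbf E\big[(1+g(Z_1+s))^2-\psi(Z_1+s)\big]\le Ce^{-j}$ for $|s|\le1$;*
3. *$\mathbf E[Z_1g(Z_1)]\ge k/(2T)$.*

*Proof.* Let $\mathsf T_k$ be the Chebyshev polynomial of degree $k$, and set $g(x)=(-1)^{(k-1)/2}\mathsf T_k(x/T)$. On $[-T,T]$ we have $g(x)=\sin(k\arcsin(x/T))$. There $g$ has $k$ monotone pieces and takes values in $[-1,1]$. So the variation of $\psi$ is at most $4k+8$, which proves claim 1.

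Let $\omega=k/T\le1/10$. On $[-T,T]$, the inequality $|\sin k\alpha|\le k|\sin\alpha|$ gives $|g(x)|\le\omega|x|$. For $y=|x|/T>1$, we have $|\mathsf T_k(y)|\le2^{k-1}y^k\le ye^{ky}$. Hence
$$
|g(x)|\le\omega|x|e^{|x|/10}\qquad\text{for all }x\in\mathbb R. \tag{18}
$$
In particular, $\mathbf E(1+g(Z_1+s))^4\le C$ for $|s|\le1$. Claim 2 follows from the Cauchy–Schwarz inequality and $\mathbf P(|Z_1|>9\sqrt j)\le2e^{-40j}$.

For $0\le x\le10$, we have $\omega x\le k\arcsin(x/T)\le\pi\omega x/2\le\pi/2$. Therefore $g(x)\ge2\omega x/\pi$ on this interval. Using (18) elsewhere,
$$
\mathbf E[Z_1g(Z_1)]\ge\omega\Big(\frac2\pi\mathbf E\big[Z_1^2\mathbf 1_{|Z_1|\le10}\big]-\mathbf E\big[Z_1^2e^{|Z_1|/10}\mathbf 1_{|Z_1|>10}\big]\Big)\ge\frac\omega2.\qquad∎
$$

### 7.4. Proof of Proposition 2

*The vector $\theta^*$ is feasible.* By (11), $\sqrt k\|\Delta\|\le1/5$ and $\|\bar\xi\|\le1/10$. So $\theta^*\in F_0$.

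Take $w_i=\mathbf 1(i\in\mathcal I)/n$, whose sum is $1-\varepsilon\ge1-t$. Let $f\in\mathcal P_k$. The polynomial $f(\cdot+\Delta)$ also belongs to $\mathcal P_k$, and Lemma 2 bounds its squared norm by $2\|f\|_\gamma^2$. Since $\eta_k$ controls all of $\mathcal P_k$, it does not matter that $\Delta$ depends on the data. By Lemma 2,
$$
\begin{aligned}
\sum_iw_if(X_i-\tilde\mu)^2&\le\frac1n\sum_{i=1}^nf(\xi_i+\Delta)^2\le(1+\eta_k)\,\mathbf Ef(Z+\Delta)^2\\
&\le\mathbf E[(1+\Delta^\top Z)f(Z)^2]+(5k\|\Delta\|^2+2\eta_k)\|f\|_\gamma^2\\
&\le\mathbf E[(1+\theta^{*\top}Z)f(Z)^2]+\big(5k\|\Delta\|^2+2\eta_k+2\sqrt k\|\bar\xi\|\big)\|f\|_\gamma^2.
\end{aligned}
$$
By (11), the last coefficient is at most $t$. Thus (4) holds for $\theta^*$.

*Every feasible vector is close to $\theta^*$.* Let $\theta\in F(t,k)$ with weights $w$, and let $v$ be a unit vector. We apply (4) to $f(z)=1+g(v^\top z)$, with $g$ from Lemma 3.

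We have $\sum_{i\in\mathcal I}w_i\ge1-t-\varepsilon\ge1-2t$ and $w_i\le1/n$. Drop the nonnegative terms with $i\notin\mathcal I$, and use $\psi\le(1+g)^2$ and $0\le\psi\le4$. This gives
$$
\sum_iw_if(X_i-\tilde\mu)^2\ge\frac1n\sum_{i=1}^n\psi(v^\top\xi_i+v^\top\Delta)-8t.
$$
By integration by parts and claim 1 of Lemma 3, the average on the right is at least $\mathbf E\psi(Z_1+v^\top\Delta)-12k\zeta$. Claim 2 of Lemma 3, Lemma 2 and (11) now yield
$$
\sum_iw_if(X_i-\tilde\mu)^2\ge\mathbf Ef(Z+\Delta)^2-Ct\ge\mathbf E[(1+\Delta^\top Z)f(Z)^2]-Ct.
$$
Comparing with (4) and using $\|f\|_\gamma^2\le C$, we obtain
$$
\mathbf E[(\Delta-\theta)^\top Z\,f(Z)^2]\le Ct.
$$
Because $g$ is odd, the left-hand side equals $2\,v^\top(\Delta-\theta)\,\mathbf E[Z_1g(Z_1)]$. Take the supremum over $v$ and apply claim 3 of Lemma 3. This gives $\|\Delta-\theta\|\le Ct\sqrt j/k$. Finally, $\|\theta^*-\Delta\|=\|\bar\xi\|\le t\le t\sqrt j/k$. ∎

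### 7.5. Proof of Proposition 3

Write $t,k,N$ for $t_j,k_j,N_j$. By (5), $(7d+7j)^{4k}\le N$. In particular, $(kd)^4\le N$.

The matrices $M_i=\phi(\xi_i)^{\otimes2}-I$ are independent and centered. Expanding the fourth power of the Frobenius norm gives $\mathbf E\|\sum_iM_i\|_F^4\le3n^2\,\mathbf E\|M_1\|_F^4$. By Minkowski's inequality and (T2),
$$
(\mathbf E\|M_1\|_F^4)^{1/4}\le2\,(\mathbf E\|\phi(Z)\|^8)^{1/4}\le2\cdot7^k(d+1)^k.
$$
Hence $\mathbf E\eta_k^4\le CN/n^2$. By (T3) and (T1), the fourth moments of $k\zeta$ and $k\|\bar\xi\|$ are at most $Ck^4d^2/n^2\le CN/n^2$. By Markov's inequality, each of these three variables exceeds $t/10$ with probability at most $CN/(n^2t^4)=CN^{-3}$.

It remains to treat $\Delta$. By (10), (7), and the bounds $k\le\sqrt\ell$ and $\varepsilon\le t$,
$$
k\|\Delta\|^2\le C\varepsilon\ell^{3/2}\,t+CU^4kd/n.
$$
Choose $\varepsilon_0$ so that the first term is at most $t/20$. Since $nt\ge N^2$ and $kd\le N$, the second term exceeds $t/20$ only if $U^4\ge cN$. This has probability at most $CN^{-3}$, because $\mathbf EU^{12}\le C$. ∎

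### 7.6. Proof of Theorem 1

Replacing $\varepsilon$ by $\lfloor n\varepsilon\rfloor/n\in[\varepsilon/2,\varepsilon]$ does not change the model, and it increases $B$ by at most a constant factor. We may thus assume that $n\varepsilon$ is a positive integer.

**Identity covariance.** The output of Algorithm 1 differs from $\bar Y$ by $\hat\theta-\theta^*$. We prove that
$$
\|\hat\theta-\theta^*\|_{\mathbb L_2}\le C\,B(d). \tag{19}
$$
If $\varepsilon>\varepsilon_0$, then $\ell\le C$ and $B(d)\ge\varepsilon_0$. In this case (19) follows from $\|\hat\theta\|\le1$ and (9).

Assume that $\varepsilon\le\varepsilon_0$. Set $j_\varepsilon=\lfloor\log(1/\varepsilon)\rfloor$, $j^*=L\wedge j_\varepsilon$ and $\mathcal E=\bigcap_{1\le j\le j^*}\mathcal E_j$.

*On $\mathcal E$, when $L<j_\varepsilon$.* If $L=0$, then $\hat\theta=0$. Otherwise, by Proposition 2, $\hat\theta$ is the projection of $0$ on a closed convex set containing $\theta^*$. In both cases $\|\hat\theta-\theta^*\|\le\|\theta^*\|$. Moreover, $L<j_\varepsilon$ implies $n\varepsilon^2<(7d+7\ell)^8$, so $\kappa(d)\le C$. By (10), the contribution of $\mathcal E$ to the left-hand side of (19) is at most $CB(d)$.

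*On $\mathcal E$, when $L\ge j_\varepsilon$.* Take $j=j_\varepsilon$, so that $\varepsilon\le t_j\le e\varepsilon$. Proposition 2 shows that $F_0\cap\dots\cap F_j$ is nonempty. Hence $\hat\theta\in F_j$, and $\|\hat\theta-\theta^*\|\le C\varepsilon\sqrt j/k_j$. The largest odd integer not exceeding a number $x\ge1$ is at least $x/3$. So (5) and $k_j\ge1$ give $k_j\ge c\min\{\sqrt j,\kappa(d)\}$. Therefore
$$
\|\hat\theta-\theta^*\|\le C\varepsilon+C\varepsilon\sqrt\ell/\kappa(d)\le C\,B(d).
$$

*Outside $\mathcal E$.* Let $j\le j^*$ be the first index for which $\mathcal E_j$ fails. If $j\ge2$, then $\hat\theta\in F_{j-1}$, and Proposition 2 applies at level $j-1$. If $j=1$, we use $\|\hat\theta\|\le1$ and (10). In both cases,
$$
\|\hat\theta-\theta^*\|^2\le Cjt_j^2+CU^4d/(n\ell).
$$
By Proposition 3,
$$
\mathbf E\big[\|\hat\theta-\theta^*\|^2\mathbf 1_{\mathcal E^c}\big]\le\frac{Cd}{n\ell}+\frac Cn\sum_{j=1}^{j^*}\frac j{N_j}.
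$$
From (5) we have $j\le N_j^{1/4}$, and hence
$$
\ell\le\log(en)=1+2j+2\log N_j\le11N_j^{1/4}.
$$
Thus $j/N_j\le11N_j^{-1/2}/\ell$. The $N_j$ form a geometric sequence with terms at least one, so the sum is at most $C/\ell$. This proves (19).

**General covariance.** By scaling, assume that $\|\Sigma\|_{\rm op}=1$. The component in $\ker\Sigma$ is recovered exactly, since the inliers form a strict majority.

Let $d_m=\dim V_m$. The whitened data in $V_m$ follow the model with identity covariance and the same $\varepsilon$. By orthogonality and (19),
$$
\mathbf E\|\hat\mu^{\rm PR}-\bar Y\|^2\le C\sum_{m:\,d_m\ge1}4^{-m}B(d_m)^2.
$$
We have $\sum_m4^{-m}d_m\le4r$, and in particular $d_m\le4^{m+1}r$. Since $r+\ell\ge2$, this gives
$$
\log(d_m+\ell)\le(2m+3)\log(r+\ell),\qquad\text{so that}\qquad\frac1{\kappa(d_m)}\le\frac{2m+3}{\kappa(r)}.
$$
The series $\sum_m4^{-m}(2m+3)^2$ converges. Therefore $\|\hat\mu^{\rm PR}-\bar Y\|_{\mathbb L_2}\le CB(r)$. Adding $\|\bar Y-\mu^*\|_{\mathbb L_2}=\sqrt{r/n}$ completes the proof. ∎

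### 7.7. Proof of Proposition 4

Let $T=\sqrt\ell/2\ge m$ and $G\sim\mathcal N(0,1/2)$. Note that $\delta^2\le\varepsilon^2\ell\le\varepsilon$. On polynomials of degree at most $m$, consider the linear functional
$$
\Lambda(P)=\mathbf E[P(G)-P(G+\delta)].
$$
Suppose that $|P|\le1$ on $[-T,T]$. The first part of (T4) gives $|P'|\le2m/T$ on $[-T/2,T/2]$. For $|x|\ge T/2$, the second part gives
$$
|P'(x)|\le\frac{2m}T\Big(\frac{4|x|}T\Big)^{m-1}\le\frac{2m}Te^{2|x|}.
$$
Therefore $|\Lambda(P)|\le C\delta m/T$, which is at most $\varepsilon$ if $c$ is small enough. By the Hahn–Banach and Riesz theorems, $\Lambda$ is represented by a signed measure $\nu$ on $[-T,T]$ with $|\nu|([-T,T])\le\varepsilon$. Define
$$
A(x)=\varphi(x-\delta)+\int\pi^{-1/2}e^{-(x-y)^2}\,\nu(dy).
$$

This is the density of $(\mathcal N(\delta,1/2)+\nu)*\mathcal N(0,1/2)$. The first factor has the same moments of orders $0,\dots,m$ as $\mathcal N(0,1/2)$. So $A$ has the same moments of these orders as $\varphi$. In particular, $\int A=1$ and $\alpha_1=\dots=\alpha_m=0$.

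Since $(x-\delta)^2/2\le(x-y)^2+(y-\delta)^2$, we have
$$
\Big|\frac{A(x)}{\varphi(x-\delta)}-1\Big|\le\sqrt2\,\varepsilon\,e^{(T+1)^2}\le1
$$
for small $\varepsilon$. Hence $0\le A\le2\varphi(\cdot-\delta)$. Also $\int|A-\varphi(\cdot-\delta)|\le\varepsilon$, which is the total variation claim.

The generating function of the Hermite polynomials gives $\mathbf E\,\mathrm{He}_j(Z_1+\delta)=\delta^j$ and $\mathbf E\,\mathrm{He}_j(y+G)=\mathbf E(y+\mathrm iG)^j$. For $|y|\le T$, the latter has modulus at most $(T+\sqrt j)^j$. Using $j!\ge(j/e)^j$, we obtain for $j\ge2$ and $\ell\ge9$
$$
|\alpha_j|\le\delta^2+\varepsilon(2T+2)^j\le\varepsilon(2T+3)^j\le\varepsilon(2\sqrt\ell)^j.\qquad∎
$$

### 7.8. Proof of Theorem 2

Write $\kappa=\kappa(p)$, $m=\lceil24\kappa\rceil$ and $P_0=\mathcal N_p(0,I)$.

If $m>\sqrt\ell/2$, it is enough to prove a lower bound of order $\varepsilon$. This holds because $P_0$ is within total variation distance $\varepsilon/2$ of both $\mathcal N_p(0,I)$ and $\mathcal N_p(\varepsilon v,I)$, for any unit vector $v$. Assume therefore that $m\le\sqrt\ell/2$, and take $A$ and $\delta$ from Proposition 4.

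*A family of nearly uncorrelated distributions.* For a unit vector $v$, let $P_v$ have density $\rho_v(x)=A(v^\top x)/\varphi(v^\top x)$ with respect to $P_0$. Then $\mathrm{TV}(P_v,\mathcal N_p(\delta v,I))\le\varepsilon/2$ and $P_0\rho_v^2\le4e^{\delta^2}\le11$. The Hermite expansion gives
$$
P_0[(\rho_v-1)(\rho_{v'}-1)]=\sum_{j>m}\alpha_j^2(v^\top v')^j.
$$
By Hoeffding's inequality for random sign vectors, there is a set $\mathcal V$ of $\lfloor e^{\sqrt p/4}\rfloor$ unit vectors with $|v^\top v'|\le p^{-1/4}$ for $v\ne v'$. We have $4\ell\le p^{1/8}/2$ and $n\varepsilon^2\le p^{2\kappa}$. So for distinct $v,v'\in\mathcal V$, the correlation above has modulus at most
$$
\varepsilon^2\sum_{j>m}(4\ell p^{-1/4})^j\le\varepsilon^2p^{-m/8}\le\frac1{np}\le\frac1{8n}.
$$

*One query excludes few directions.* Fix a query $q$, and set $\sigma^2=P_0q(1-P_0q)\ge\operatorname{Var}_{P_0}(q)$. Let $\mathcal S$ be the set of $v\in\mathcal V$ with $P_vq-P_0q>\sigma/(2\sqrt n)$. This set is empty if $\sigma=0$. Otherwise, the Cauchy–Schwarz inequality gives
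$$
\frac{|\mathcal S|^2\sigma^2}{4n}\le\Big(P_0\Big[(q-P_0q)\sum_{v\in\mathcal S}(\rho_v-1)\Big]\Big)^2\le\sigma^2\Big(11|\mathcal S|+\frac{|\mathcal S|^2}{8n}\Big).
$$
So $|\mathcal S|\le88n$, and the same holds for deviations of the opposite sign.

For every other $v$, the number $x=|P_vq-P_0q|$ satisfies $4nx^2\le\sigma^2\le P_vq(1-P_vq)+x$. This implies $x\le\max\{1/n,\sqrt{P_vq(1-P_vq)/n}\}$. Thus $P_0q$ is a valid answer for all but $176n$ of the distributions $P_v$.

*Conclusion.* Let the oracle answer $P_0q$ whenever this is valid, and the exact expectation otherwise. Let $\hat\mu_0$ be the output under $P_0$.

We have $\log n\le2\ell+2\kappa\log p\le p^{1/8}\log p$. If $\varepsilon_1$ is small, then $p$ is large, and $176n\,e^{\sqrt p/8}\le|\mathcal V|/2$. Draw $v$ uniformly from $\mathcal V$ and use the same internal randomness under $P_v$ as under $P_0$. The output under $P_v$ then equals $\hat\mu_0$ with probability at least $1/2$.

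If $\mathbf P(\|\hat\mu_0\|>\delta/2)\ge1/4$, the risk under $P_0$ is at least $\delta/4$. Otherwise, for some $v$, the output under $P_v$ is at distance at least $\delta/2$ from $\delta v$ with probability at least $1/4$. The risk is again at least $\delta/4$. Since $m\le25\kappa$, we have $\delta\ge c\,\varepsilon\sqrt\ell/\kappa$. ∎

## Appendix: Proof of the minimax lower bound (3)

We use posterior symmetrization and maximal coupling, as Peng and Neykov (2026) do in the isotropic case. Fix an estimator, write $R_{\max}$ for its risk, and let $m=n(1-2\varepsilon)\ge1$.

*First term.* Draw $\mu_1\sim\mathcal N_p(0,\Sigma)$, and then $m$ independent points from $\mathcal N_p(\mu_1,\Sigma)$. Draw $\mu_2$ from the posterior of $\mu_1$ given these points, conditionally independently of $\mu_1$. Complete the sample with $n\varepsilon$ points from $\mathcal N_p(\mu_1,\Sigma)$ and $n\varepsilon$ points from $\mathcal N_p(\mu_2,\Sigma)$.

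The first $m$ points have the same joint law with $\mu_2$ as with $\mu_1$. Hence, for $i=1,2$, the conditional law of the sample given $\mu_i$ belongs to $\mathrm{GAC}(\mu_i,\Sigma,\varepsilon)$. By the triangle inequality,
$$
2R_{\max}\ge\|\mu_1-\mu_2\|_{\mathbb L_2}=\sqrt{\frac{2\operatorname{Tr}(\Sigma)}{m+1}}\ge\sqrt{\frac{\operatorname{Tr}(\Sigma)}{n(1-2\varepsilon)}}.
$$

*Second term.* Let $v$ be a leading unit eigenvector of $\Sigma$, and let $\Phi$ be the standard Gaussian distribution function. Set $\mu_\pm=\pm\|\Sigma\|_{\rm op}^{1/2}\Phi^{-1}(1/2+\varepsilon)\,v$. The laws $\mathcal N_p(\mu_\pm,\Sigma)$ are at total variation distance $2\varepsilon$.

Couple two $n$-samples from these laws maximally, point by point. The number of disagreements is binomial with integer mean $2n\varepsilon$, and this mean is also its median. So with probability at least $1/2$, there are at most $2n\varepsilon$ disagreements. On this event, the two samples can be made identical by changing at most $n\varepsilon$ points in each. Outside it, leave both unchanged. It follows that
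$$
2R_{\max}\ge\tfrac12\|\mu_+-\mu_-\|=\|\Sigma\|_{\rm op}^{1/2}\,\Phi^{-1}(1/2+\varepsilon)\ge c\,\|\Sigma\|_{\rm op}^{1/2}\,\varepsilon\sqrt{\log\frac e{1-2\varepsilon}}.
$$
The two bounds together give (3). ∎
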